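\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathcal Q}
\def\II{\operatorname{II}}
\def\ri{\mathrm i}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\cof{\operatorname{cof}}
\def\spn{\operatorname{span}}
\def\di{\partial}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Austere Submanifolds of Dimension Four]{Austere Submanifolds of Dimension Four:\\ Type C and a Finiteness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second fundamental form of an austere 4-fold in Euclidean space has one of three algebraic types, A, B and C. Ionel and Ivey proved that the 4-folds of maximal type C form a finite-dimensional family, and left open whether it contains anything besides Bryant's generalized helicoids. We show that an austere 4-fold which is not of type A or B is a generalized helicoid. We also remove the hypotheses of type and maximality from their finiteness theorem: apart from a finite-dimensional family, every austere 4-fold, in any codimension, is real K\"ahler or has Gauss map of rank at most two.
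\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions and Background}
Let $M\subset\R^{4+r}$ be a connected immersed submanifold of dimension four, with second fundamental form $\II$. It is {\em austere} if each shape operator $A_\nu$ has the same spectrum as $-A_\nu$, that is, if $\tr A_\nu=\tr A_\nu^3=0$ for all normal vectors $\nu$. Harvey and Lawson \cite{HL} proved that this is the condition for the conormal bundle of $M$ to be special Lagrangian. Being minimal, $M$ is real-analytic. We write $|\II_p|$ for the space of shape operators at $p$, and call its generic dimension $\delta$ the {\em normal rank}. The pointwise possibilities were found by Bryant \cite{B}.

\begin{theorem}[Bryant]\label{bryant}
In a suitable orthonormal basis, $|\II_p|$ lies in one of the following spaces:
\begin{itemize}
\item[(a)] $\Q_A$, the symmetric matrices anticommuting with a fixed orthogonal complex structure;
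\item[(b)] $\Q_B$, the span of $R=\operatorname{diag}(1,1,-1,-1)$ and the symmetric matrices anticommuting with $R$;
\item[(c)] $\Q_C$, the span of the quadratic forms
\begin{equation}\label{QC}
x_0x_1+\lambda_1x_2x_3,\qquad x_0x_2+\lambda_2x_3x_1,\qquad x_0x_3+\lambda_3x_1x_2,
\end{equation}
where the real parameters satisfy
\begin{equation}\label{lam}
\lambda_1\lambda_2\lambda_3+\lambda_1+\lambda_2+\lambda_3=0.
\end{equation}
\end{itemize}
\end{theorem}

Following Ionel and Ivey \cite{II1} we speak of types A, B and C, and of {\em maximal} type when $|\II|$ is the whole space. By \cite[Theorem 3.1]{B}, a 4-fold of maximal type C with all $\lambda_i\equiv0$ is, up to congruence, an open subset of a {\em generalized helicoid}
$$(x_0,\ldots,x_3)\mapsto(x_0,\,x_1e^{\ri c_1x_0},\,x_2e^{\ri c_2x_0},\,x_3e^{\ri c_3x_0})\in\R\times\C^3=\R^7.$$

Two classes of austere 4-folds are known to depend on arbitrary functions. The first consists of the minimal {\em real K\"ahler} submanifolds, those whose induced metric is locally K\"ahler; they are of type A by \cite{DR}. The second consists of the minimal submanifolds whose Gauss map has rank at most two, described by Dajczer and Florit \cite{DF}. We call an austere 4-fold {\em exceptional} if it is in neither class. By analyticity, this can be tested on any open subset. The generalized helicoids in $\R^7$ are exceptional.

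Ionel and Ivey \cite{II1} showed that maximal type B does not occur, that maximal type C is a finite-dimensional family, and that its members with constant $\lambda_i$ are generalized helicoids. They left open whether there are other members. In \cite{II2} they showed that there are no others ruled by 2-planes. For later work, see \cite{DV} and the survey \cite{GZ}.

\subsection*{Our Approach}
The analysis of type C in \cite{II1} uses the real frame of \eqref{QC}. We use a complex one. For generic $\lambda_i$ the forms \eqref{QC} are simultaneously diagonalized by four null vectors. The Codazzi equation then makes $M$ a sum of four null curves, and the remaining equations can be treated by separating variables.

For finiteness, we study characteristic varieties. Outside type A the austere equations have no characteristics. The difficulty lies with hypersurfaces, for which the characteristic variety consists of four lines. Gabber's theorem \cite{Ga} cuts these down to points, and we remove the points by computing a subprincipal term.

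\subsection*{Outline and Summary of Results}
Section \ref{frames} contains the linear algebra. In section \ref{typeA} we show that an exceptional 4-fold of type A is a hypersurface. Section \ref{typeC} proves the following, with no assumption on how the $\lambda_i$ vary.

\begin{theorem}\label{mainC}
An austere 4-fold of maximal type C either is an open subset of a generalized helicoid in $\R^7$, or is a real K\"ahler submanifold of type A. If $M$ is any austere 4-fold and $|\II_p|$ is of neither type A nor type B at one point, then $M$ is an open subset of a generalized helicoid in $\R^7$.
\end{theorem}

The K\"ahler alternative arises only when some $\lambda_i\equiv\pm1$. According to \cite[Prop.~13]{II1} these values do not occur, which leaves the helicoids as the only 4-folds of maximal type C. We neither use nor reprove that computer-assisted proposition.

In section \ref{finite} we prove that the two classes above are the only infinite-dimensional ones.

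\begin{theorem}\label{mainF}
Every exceptional austere 4-fold lies in an affine subspace of dimension at most 9, and these 4-folds form a finite-dimensional family. Precisely, there is an integer $d$ such that, for every $k$, the $k$-jets of all exceptional austere 4-folds in $\R^9$, at all of their points, lie in a semialgebraic set of dimension at most $d$.
\end{theorem}

Both classes must be excluded. Complex surfaces generically have nondegenerate Gauss map. The product of a line with a non-flat cone over a minimal surface in $S^3$ is not K\"ahler. Both constructions involve arbitrary functions.

These results stop short of a complete list. The exceptional 4-folds other than the helicoids in $\R^7$ are of type B and depend on finitely many constants, but we do not determine them, and we do not compute $d$.

\section{Moving Frames}\label{frames}

Throughout, $\<\ ,\ \>$ and $\II$ are extended complex-bilinearly. We put $C(X,Y,Z)=(\nabla_X\II)(Y,Z)$. This tensor is symmetric by the Codazzi equation, and trace-free. We freely replace $M$ by an open subset. Since all normal forms below are semialgebraic conditions, we may then take the frames and parameters in them to be analytic.

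Orient $T_pM$. Its skew endomorphisms split as $\Lambda^+\oplus\Lambda^-$, and the unit elements of $\Lambda^\pm$ are the orthogonal complex structures. Choose bases $I_1,I_2,I_3$ of $\Lambda^+$ and $J_1,J_2,J_3$ of $\Lambda^-$, each satisfying the quaternion relations. The $I_a$ commute with the $J_b$, and every traceless symmetric endomorphism is uniquely $A=\sum X_{ab}I_aJ_b$ for a $3\times3$ matrix $X$. Multiplying out,
\begin{equation}\label{square}
A^2=|X|^2+2\sum(\cof X)_{ab}I_aJ_b,\qquad \tr A^3=24\det X.
\end{equation}
So $A$ is austere exactly when $X$ is singular. If $X$ has singular values $\sigma_1,\sigma_2,0$, then $A$ has eigenvalues $\pm\sigma_1\pm\sigma_2$.

The elements of $\Lambda^+$ (respectively $\Lambda^-$) anticommuting with $A$ form the left (respectively right) kernel of $X$. Thus an austere subspace is of type A when its matrices $X$ have a common left or right kernel. Taking $R=I_1J_1$, it is of type B when they have a common $2\times2$ zero block in some bases.

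\begin{lemma}\label{pencil}
An austere subspace of dimension at most two is of type A or B.
\end{lemma}
\begin{proof}
By Kronecker's theory \cite[Ch.~XII]{Gn}, a singular pencil of $3\times3$ matrices maps some subspace of dimension $m+1$ into one of dimension $m$. For $m=0,2$ this gives type A, and for $m=1$ type B.
\end{proof}

\begin{lemma}\label{chars}
Let $\Q$ be an austere subspace, and let $\xi\ne0$ be a complex vector with $\<\xi,\xi\>=\<A\xi,A\xi\>=0$ for all $A\in\Q$. Then $\Q$ is of type A. If some $A\in\Q$ has $X$ of rank two, with kernels spanned by $I\in\Lambda^+$ and $J\in\Lambda^-$, then $\xi$ is an eigenvector of $I$ or of $J$.
\end{lemma}
\begin{proof}
Write the null vector $\xi$ as a product $s\otimes s'$ of half-spinors. Then $\<I_aJ_b\xi,\xi\>=k_al_b$, where $k,l\in\C^3$ are nonzero null vectors, the squares of $s$ and $s'$. A unit element of $\Lambda^+$ is orthogonal to $k$ exactly when it has $\xi$ as an eigenvector, and likewise for $l$.

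If $X$ has rank two, then $\cof X$ is a nonzero multiple of $I\otimes J$, and \eqref{square} gives $(I\cdot k)(J\cdot l)=0$. This is the second assertion. Moreover one factor, say $I\cdot k$, vanishes for an open set of $A\in\Q$. As $\operatorname{Re}k$ and $\operatorname{Im}k$ are independent, $\pm I$ is constant on that set, so $\Q$ is of type A. If instead every $X$ has rank at most one, these matrices share their row space or their column space, and $\Q$ is again of type A.
\end{proof}

\section{Austere Submanifolds of Type A}\label{typeA}

Suppose an orthogonal almost complex structure $I$ anticommutes with every shape operator $A$. Take the divergence of $AI+IA=0$ in an orthonormal frame $E_k$. The terms involving $C$ drop out, since $C$ is symmetric and trace-free. What remains is
\begin{equation}\label{div}
\sum_k\big(A\,\nabla_{E_k}I+(\nabla_{E_k}I)A\big)E_k=0.
\end{equation}
Let $I=I_1$. Write $\nabla_YI=\<\alpha_2,Y\>I_2+\<\alpha_3,Y\>I_3$ and $A=I_2\zeta_2+I_3\zeta_3$ with $\zeta_a\in\Lambda^-$. Then \eqref{div} reads
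\begin{equation}\label{div2}
\zeta_2\alpha_2+\zeta_3\alpha_3=0.
\end{equation}

The next statement is essentially \cite[Cor.~7]{II1}. We give a proof because the hypothesis on the Gauss map is needed, and is not stated there.

\begin{prop}\label{propA}
An exceptional austere 4-fold of type A is a hypersurface in an affine $\R^5$, with four distinct principal curvatures on a dense open set.
\end{prop}
\begin{proof}
First, the shape operators cannot all have the form $I_3\zeta$, with $\zeta\in\Lambda^-$, on an open set. If they did, \eqref{div2} would apply to both $I_1$ and $I_2$. It would show that $\nabla I_1$ and $\nabla I_2$ are orthogonal to $I_3$, making $I_3$ parallel. In particular, if $\delta=1$ then $X$ has rank two.

Suppose $\delta\ge2$. As $I$ is not parallel, we may assume $\alpha_2\neq0$. Then $\alpha_3=-q\alpha_2$ for a quaternion $q\in\R\oplus\Lambda^-$, and \eqref{div2} gives $\zeta_2=\zeta_3q$ for every $A$. By the first paragraph we may assume that $q$ is not real. Take $J_1$ along its imaginary part. Since $\zeta_2$ is imaginary, $\zeta_3$ is orthogonal to $J_1$, and hence so is $\zeta_2$. Therefore $\delta=2$, every $A$ anticommutes with $J_1$, and $|\II|$ is spanned by
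$$A=\eta_2J_2+\eta_3J_3,\qquad AJ_1=\eta_3J_2-\eta_2J_3\qquad(\eta_b\in\Lambda^+).$$
Since $J_1$ is not parallel, the analogue of \eqref{div2} gives vectors $\beta_2,\beta_3$, not both zero, with
$$\eta_2\beta_2+\eta_3\beta_3=\eta_3\beta_2-\eta_2\beta_3=0.$$
It follows that $\eta_2\ne0$ and $(\eta_2^{-1}\eta_3)^2=-1$. So $\eta_2,\eta_3$ are orthogonal and of equal length. Then $\sigma_1=\sigma_2$, and $A$ has a two-dimensional kernel, which it shares with $AJ_1$. The Gauss map thus has rank two, a contradiction.

Hence $\delta=1$ and $\sigma_1>\sigma_2>0$. As $A$ has rank greater than one, the Codazzi equation shows that the first normal line is parallel, and $M$ lies in an $\R^5$.
\end{proof}

\section{Maximal Type C}\label{typeC}

Let $f$ be the position vector of a 4-fold of maximal type C, and let $e_0,\dots,e_3$ be an orthonormal frame in which $|\II|$ is spanned by \eqref{QC}. In the first two subsections we assume that no $\lambda_i$ equals $\pm1$.

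\subsection{Nonzero Parameters}

\begin{lemma}\label{transl}
Suppose $\lambda_1\lambda_2\lambda_3\ne0$. Then the complexification of $M$ has local coordinates $u_1,\dots,u_4$, with $u_2=\bar u_1$ and $u_4=\bar u_3$ on $M$, such that $t_i=\di f/\di u_i$ depends only on $u_i$. The functions $g_{ij}=\<t_i,t_j\>$ vanish for $i=j$ and are nonzero for $i\ne j$.
\end{lemma}
\begin{proof}
Fix square roots of the $\lambda_i$, and put $\rho_1=1/(\sqrt{\lambda_2}\sqrt{\lambda_3})$ and cyclically. Then $\rho_1=\lambda_1\rho_2\rho_3$. Consider the four vectors
$$X_\epsilon=e_0+\epsilon_1\rho_1e_1+\epsilon_2\rho_2e_2+\epsilon_3\rho_3e_3,\qquad\epsilon_a=\pm1,\quad\epsilon_1\epsilon_2\epsilon_3=1.$$
They are null, since $1+\sum\rho_a^2=0$ by \eqref{lam}. The inner product of two different ones is $2(1+\rho_a^2)$ for some $a$. This is nonzero, because $\lambda_2\lambda_3=-1$, for example, would force $\lambda_2=\pm1$ by \eqref{lam}. The numbers $\rho_a^2$ and $\rho_1\rho_2\rho_3$ are real, so exactly two $\rho_a$ are imaginary. We can therefore label the vectors $X_1$, $X_2=\bar X_1$, $X_3$, $X_4=\bar X_3$.

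On the pair $(X_\epsilon,X_{\epsilon'})$, the first form in \eqref{QC} takes the value
$$\tfrac12\rho_1(\epsilon_1+\epsilon_1'+\epsilon_2\epsilon_3'+\epsilon_3\epsilon_2').$$
This is $0$ if $\epsilon\ne\epsilon'$, and $2\epsilon_1\rho_1$ if $\epsilon=\epsilon'$. The other forms behave in the same way. So $\II(X_i,X_j)=0$ for $i\ne j$, and any three of the vectors $\eta_i=\II(X_i,X_i)$ are independent.

We now use the classical argument for conjugate nets. Write $\nabla_{X_i}X_j=\sum_k\Gamma_{ij}^kX_k$. For distinct $i,j,k$,
$$C(X_i,X_j,X_k)=-\Gamma_{ij}^k\eta_k-\Gamma_{ik}^j\eta_j.$$
By symmetry this vector lies in the span of each two of $\eta_i,\eta_j,\eta_k$. So it vanishes, and $\Gamma_{ij}^k=0$. Since $X_j$ is null, $\<\nabla_{X_i}X_j,X_j\>=0$, which gives $\Gamma^i_{ij}=0$ as well. Thus for $i\ne j$ the ambient derivative of $X_j$ along $X_i$ is a multiple of $X_j$.

By the Frobenius theorem there are coordinates with $\di/\di u_i$ parallel to $X_i$, and they can be chosen in conjugate pairs. The mixed derivative $\di_i\di_jf$ is parallel to both $X_i$ and $X_j$, so it vanishes.
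\end{proof}

\begin{prop}\label{generic}
The case $\lambda_1\lambda_2\lambda_3\ne0$ does not occur.
\end{prop}
\begin{proof}
In this proof $i,j,k,l$ are distinct, and a function is called nonzero if it is not identically zero. Put
$$P_i=g_{ij}g_{ik}g_{il},\qquad a_{ij}=\di_i\log g_{ij},\qquad\kappa_{ij}=\di_i\di_j\log g_{ij}.$$
The functions $g_{ij},a_{ij},\kappa_{ij}$ depend only on $u_i,u_j$. At real points $\kappa_{12}=|t_1\wedge t_1'|^2/|t_1|^4>0$, and likewise $\kappa_{34}>0$.

The diagonal entries of the inverse metric are $2g_{jk}g_{jl}g_{kl}/\det g$, which are proportional to the $1/P_i$. So minimality says that there are functions $\beta_i$ with
\begin{equation}\label{rel}
w_1+w_2+w_3+w_4=0,\qquad w_i=(t_i'+\beta_it_i)/P_i.
\end{equation}
Since $\delta=3$, every linear relation among the eight vectors $t_i,w_i$ is a multiple of \eqref{rel}.

\smallskip
{\em Step 1: integrability conditions.} Let $\mu_{ij}=\di_j\beta_i$. From \eqref{rel},
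$$\di_jt_j=P_jw_j-\beta_jt_j,\qquad\di_jw_i=-a_{ji}w_i+\frac{\mu_{ij}}{P_i}t_i,\qquad\di_jw_j=-\sum_{m\ne j}\di_jw_m.$$
Hence
\begin{align*}
\di_j\di_kw_i&\equiv a_{ji}a_{ki}w_i\mod t_i,\\
\di_j\di_kw_j&=(\mu_{jk}-\kappa_{jk})w_j-a_{kj}\sum_{m\ne j}\Big(a_{jm}w_m-\frac{\mu_{mj}}{P_m}t_m\Big)\\
&\qquad+\Big(\di_j\mu_{jk}-\mu_{jk}\big(\beta_j+\sum_{m\ne j}a_{jm}\big)\Big)\frac{t_j}{P_j}.
\end{align*}
Apply $\di_j\di_k$ to \eqref{rel}. The coefficient of $w_i$ is $a_{ji}a_{ki}-a_{kj}a_{ji}-a_{jk}a_{ki}$, and that of $w_j$ is $\mu_{jk}-\kappa_{jk}-a_{jk}a_{kj}$. The four coefficients of the $w$'s must agree, and the coefficient of $t_j$ must vanish. This gives
\begin{gather}
\mu_{jk}-\kappa_{jk}=(a_{ji}-a_{jk})(a_{ki}-a_{kj}),\label{c1}\\
\di_j\mu_{jk}=\mu_{jk}(\beta_j+a_{ji}+a_{jl}).\label{c2}
\end{gather}
Since \eqref{c1} holds for both choices of $i$, the function $\mu_{jk}=\mu_{kj}$ depends only on $u_j,u_k$.

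Next take the inner product of \eqref{rel} with $t_i$, and clear denominators:
\begin{equation}\label{c3}
\sum_{j\ne i}(a_{ji}+\beta_j)\,g_{kl}=0.
\end{equation}
Here $\{k,l\}$ is the complement of $\{i,j\}$. Put $N_{ij}=N_{ji}=(\kappa_{ij}+\mu_{ij})g_{kl}$. Applying $\di_i$ to \eqref{c3} gives $\sum_{j\ne i}N_{ij}=0$ for each $i$. These four equations imply $N_{ij}=N_{kl}$.

\smallskip
{\em Step 2: $\mu_{ij}=-\kappa_{ij}$.} Suppose all the $\mu_{ij}$ vanish. Then $\kappa_{12}/g_{12}=\kappa_{34}/g_{34}$, so both sides equal a constant $c>0$. This is impossible by a theorem of Calabi \cite{Ca}, whose proof in this case is short. The functions $h_m=|t_1\wedge t_1'\wedge\dots\wedge t_1^{(m-1)}|^2$, with $h_0=1$, satisfy
$$h_{m+1}h_{m-1}=h_m^2\,\di_1\di_2\log h_m.$$
By induction $h_m$ is a positive constant times $g_{12}^{m(m+1)/2}$ for all $m$. But $h_m=0$ for $m>4+r$.

So some $\mu_{jk}$ is nonzero. Applying $\di_i$ and $\di_l$ to \eqref{c2} gives $N_{ij}=N_{jl}=0$. Then all the $N$'s vanish, as claimed. Equation \eqref{c1} becomes
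\begin{equation}\label{c4}
(a_{ji}-a_{jk})(a_{ki}-a_{kj})=-2\kappa_{jk}.
\end{equation}

\smallskip
{\em Step 3: every $\kappa_{ij}$ is nonzero.} Suppose $\kappa_{13}=0$. Then \eqref{c4} gives $(a_{14}-a_{13})(a_{34}-a_{31})=0$. The second factor is nonzero, by \eqref{c4} for $\kappa_{34}$. So $a_{14}=a_{13}$. At real points the conjugate of $a_{23}-a_{21}$ is $a_{14}-a_{12}$, and therefore
$$-2\kappa_{12}=(a_{13}-a_{12})(a_{23}-a_{21})=|a_{13}-a_{12}|^2.$$
This contradicts $\kappa_{12}>0$. The cases of $\kappa_{14},\kappa_{23},\kappa_{24}$ follow by relabeling.

\smallskip
{\em Step 4: normalizing the coordinates.} Now \eqref{c2} says that
$$\di_j\log(g_{jk}\kappa_{jk})=\beta_j+\sum_{m\ne j}a_{jm}.$$
The right side is the same for all $k$, and by Step 2 it depends only on $u_j$. So $g_{jk}\kappa_{jk}=c_{jk}\varphi_j(u_j)\varphi_k(u_k)$ with constants $c_{jk}\ne0$. Replacing $u_j$ by $\int\sqrt{\varphi_j}\,du_j$, we may assume
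\begin{equation}\label{c5}
g_{jk}\kappa_{jk}=c_{jk},\qquad\beta_j=-\sum_{m\ne j}a_{jm}.
\end{equation}

Put $d_1=a_{12}-a_{13}$, $d_2=a_{23}-a_{21}$, $d_3=a_{31}-a_{32}$. By \eqref{c4}, $d_2d_3=2\kappa_{23}$ and cyclically. Hence, again cyclically,
\begin{equation}\label{c6}
d_1^2=\frac{2\kappa_{12}\kappa_{13}}{\kappa_{23}},\qquad 2\,\frac{\di_1d_1}{d_1}=-(a_{12}+a_{13}),\qquad g_{23}=\frac{2c_{23}}{d_2d_3}.
\end{equation}
With these substitutions, \eqref{c3} for $i=4$ becomes
$$c_{23}\,\di_1d_1+c_{13}\,\di_2d_2+c_{12}\,\di_3d_3=0.$$
Apply $\di_2\di_3$ to get $c_{13}\di_2^2\kappa_{23}=c_{12}\di_3^2\kappa_{23}$. Exchanging the indices 1 and 4 gives $c_{34}\di_2^2\kappa_{23}=c_{24}\di_3^2\kappa_{23}$.

The function $\di_2^2\kappa_{23}$ is nonzero. Indeed $\di_2\kappa_{23}=-a_{23}\kappa_{23}$ by \eqref{c5}, so $\di_3(\di_2^2\kappa_{23}/\kappa_{23})=3a_{23}\kappa_{23}$, and $a_{23}$ is nonzero because $\di_3a_{23}=\kappa_{23}$. We conclude that $c_{12}c_{34}=c_{13}c_{24}$. By symmetry, $c_{14}c_{23}$ has the same value.

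\smallskip
{\em Step 5: the metric is degenerate.} Let $p=a_{12}-a_{13}$, $q=a_{13}-a_{14}$, $s=a_{14}-a_{12}$, and $L=2\kappa_{12}\kappa_{13}\kappa_{14}/(c_{12}c_{34})$. The first formula in \eqref{c6} and its analogues give
$$p^2=Lg_{14}g_{23},\qquad q^2=Lg_{12}g_{34},\qquad s^2=Lg_{13}g_{24}.$$
Expanding the determinant of the matrix $(g_{ij})$, which has zero diagonal, we find
$$L^2\det g=p^4+q^4+s^4-2p^2q^2-2q^2s^2-2s^2p^2.$$
The right side is divisible by $p+q+s=0$. So $\det g=0$, a contradiction.
\end{proof}

\subsection{One Vanishing Parameter}

\begin{prop}\label{onezero}
The case where exactly one $\lambda_i$ vanishes identically does not occur.
\end{prop}
\begin{proof}
We may assume $\lambda_3=0$, so that $\lambda_1=-\lambda_2=\lambda\ne0,\pm1$. Put
$$Z=(e_1-\ri e_2)/\sqrt2,\qquad W=e_0+\ri e_3/\lambda.$$
Then $\<W,W\>$ is real and nonzero. By \eqref{QC},
$$\II(Z,W)=n,\qquad\II(W,W)=\ri y,$$
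where $y$ is real and $n,\bar n,y$ are independent. Moreover $\II$ vanishes on the pairs $(Z,Z)$, $(Z,\bar Z)$, $(Z,\bar W)$ and $(W,\bar W)$.

\smallskip
{\em Step 1: $M$ is ruled.} Define 1-forms $b,c,e,h$ by
$$\nabla Z\equiv bW+c\bar W\mod Z,\qquad\nabla W\equiv h\bar Z+e\bar W\mod Z,W.$$
Then $h=-b\<W,W\>-c\<W,\bar W\>$, and
\begin{align*}
C(\cdot,Z,Z)&=-2bn,&C(\cdot,Z,\bar Z)&=-c\bar n-\bar cn,\\
C(\cdot,Z,\bar W)&=\ri cy-\bar en,&C(\cdot,W,\bar W)&=\ri(e-\bar e)y-h\bar n-\bar hn.
\end{align*}
We use the symmetry of $C$ on four triples in turn.
\begin{itemize}
\item $(Z,\bar Z,\bar W)$ gives $c(\bar Z)=c(\bar W)=0$ and $c(W)=e(Z)$.
\item $(Z,Z,\bar Z)$ gives $c(Z)=b(\bar Z)=0$.
\item $(Z,W,\bar W)$ gives $\bar e(Z)=h(Z)=0$, and so $b(Z)=0$.
\item $(Z,Z,\bar W)$ gives $b(\bar W)=0$.
\end{itemize}
So the map $[Z]$ to projective space has zero derivative along $Z,\bar Z,\bar W$. Its derivative along $W$ is nonzero, since $n\ne0$. Hence $[Z]=[\sigma(u)]$, where $\sigma$ is a holomorphic curve with $\<\sigma,\sigma\>=0$, and $u$ is a complex function with $du\neq0$ annihilating $Z,\bar Z,\bar W$. The level sets of $u$ are tangent to $E=\spn(\sigma,\bar\sigma)$, so
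$$f=\gamma(u,\bar u)+v\sigma(u)+\bar v\,\overline{\sigma(u)}.$$

Adding to $\gamma$ a term $\varphi\sigma+\bar\varphi\bar\sigma$, with $\varphi$ solving a $\bar\di$-equation, we arrange that $\tau=\gamma_u$ satisfies $\<\tau,\sigma\>=0$. Then $W$ is parallel to $f_u-\alpha\sigma$, where
$$f_u=\tau+v\sigma',\qquad\alpha=\<f_u,\bar\sigma\>/|\sigma|^2=\alpha_0+v\alpha_1,\qquad\alpha_1=\di_u\log|\sigma|^2.$$
Let $V=\spn(\sigma,\sigma',\tau)$. The space $V+\bar V$ is spanned by the tangent space and $n,\bar n$, so it has dimension six.

Since $\II(f_u,f_{\bar u})=0$, the vector $\gamma_{u\bar u}$ is tangent to $M$ for all $v$, and so lies in $E$. It is real and orthogonal to $\sigma$, hence zero. Thus $\tau$ is holomorphic.

\smallskip
{\em Step 2: dependence on $v$.} Put $G=\<f_u,f_u\>\neq0$ and $S=(\tau'+v\sigma''-2\alpha\sigma')/G$. Both are holomorphic in $v$. The normal part of $S$ is $\ri y/\<W,W\>$, which is imaginary. So $S+\bar S\equiv af_u+\bar a\bar f_u$ modulo $E$, for some function $a$. Applying $\di_v\di_{\bar v}$ shows that $a_{\bar v}=0$. Modulo $E$, the vector $S-af_u$ is therefore both imaginary and holomorphic in $v$, so it is independent of $v$. With $k=aG$ we obtain
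\begin{equation}\label{ruled}
\tau'+v\sigma''-2\alpha\sigma'\equiv GY+k(\tau+v\sigma')\mod E,
\end{equation}
where $Y=Y(u,\bar u)$ is imaginary and does not lie in $V+\bar V$.

The left side is affine in $v$. Hence $G=G_0+vG_1$ is affine, and then $k$ is independent of $v$. In particular $\<\sigma',\sigma'\>=0$ and $G_1=2\<\tau,\sigma'\>$.

By \eqref{ruled}, the holomorphic vector $U=G_0\sigma''-G_1\tau'$ is congruent modulo $V$ to some $\psi\bar\sigma$. Applying $\di_{\bar u}$ gives $\psi_{\bar u}\bar\sigma+\psi\,\overline{\sigma'}\in V$, so $\psi=0$. As $V$ is orthogonal to $\sigma$, we get $0=\<U,\sigma\>=G_1^2/2$. So $G=G_0(u)$, and we may suppose $u$ chosen so that $G=1$.

\smallskip
{\em Step 3: a contradiction of signs.} Now $\sigma''=U\in V$, and \eqref{ruled} gives $\sigma''\equiv(2\alpha_1+k)\sigma'$ modulo $\sigma$. Thus $\Pi=\spn(\sigma,\sigma')$ is a fixed isotropic plane, and $2\alpha_1+k$ is holomorphic. Hence
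$$k_{\bar u}=-2\kappa,\qquad\text{where }\kappa=\di_u\di_{\bar u}\log|\sigma|^2>0.$$
Let $t$ be the projection of $\tau$ to $(\Pi+\bar\Pi)^\perp$. Since $\tau$ is orthogonal to $\Pi$, we have $\tau-t\in\Pi$, so $t$ and $\bar t$ are independent. Project \eqref{ruled} and add its conjugate:
$$t'+\overline{t'}=kt+\bar k\bar t.$$
Apply $\di_u\di_{\bar u}$, and use this equation again together with the reality of $k_{\bar u}$. The result is $k_{u\bar u}+kk_{\bar u}=0$. So $\di_u\log\kappa=-k$, and $\di_u\di_{\bar u}\log\kappa=2\kappa$.

On the other hand, $\kappa\,|du|^2$ is the pullback of the Fubini--Study metric of the line $\mathbb P(\Pi)$. So $\di_u\di_{\bar u}\log\kappa=-2\kappa$, a contradiction.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{mainC}]
Restrict to an open set on which each of the functions $\lambda_i$ and $\lambda_i\pm1$ is either identically zero or nowhere zero.

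Equation \eqref{lam} can be written $\prod(1+\lambda_i)=\prod(1-\lambda_i)$. So if some $\lambda_i=\pm1$, we may assume $\lambda_2=1$ and $\lambda_3=-1$. The forms \eqref{QC} are then real parts of quadratic forms in $x_0+\ri x_1$ and $x_2-\ri x_3$, and $M$ is of type A. As $\delta=3$, the Gauss map has rank greater than two and $M$ is not a hypersurface. By Proposition \ref{propA} it is real K\"ahler.

Otherwise, Propositions \ref{generic} and \ref{onezero} show that at least two of the $\lambda_i$ vanish. By \eqref{lam} all three do, and Bryant's theorem gives a generalized helicoid. The conclusion extends to all of $M$ by analyticity.

Finally, suppose $|\II_p|$ is of neither type A nor type B. The same holds near $p$, since these types are closed conditions. By Theorem \ref{bryant} and Lemma \ref{pencil}, a neighborhood of $p$ is of maximal type C, and the first assertion applies.
\end{proof}

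\section{Finiteness}\label{finite}

\subsection{The Generic Linearization}\label{setup}
Counting parameters by means of K\"ahler differentials goes back to Johnson \cite{J}. We recall what is needed.

Let $\mathcal C$ be a class of austere 4-folds, given as graphs of maps $u$ from connected open subsets of $\R^4$ to $\R^r$. Consider the real polynomials in $u$ and its derivatives that vanish on all members of $\mathcal C$. They form a radical differential ideal. By the Ritt--Raudenbush theorem \cite[Ch.~VII]{K}, every such ideal is a finite irredundant intersection of prime differential ideals.

Let $\mathfrak p$ be one of these primes, and $K$ the fraction field of the quotient by $\mathfrak p$. Each member of $\mathcal C$ satisfies one of the primes. The $k$-jets satisfying $\mathfrak p$ lie in an algebraic set of dimension at most $4+\operatorname{trdeg}_\R K$. So to bound the dimension of the $k$-jets of $\mathcal C$ uniformly in $k$, it suffices to show that each $K$ has finite transcendence degree. In that case we call $\mathcal C$ {\em finite-dimensional}.

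By irredundancy, $\mathfrak p$ is the ideal of those members of $\mathcal C$ that satisfy it. This has two consequences. A polynomial that vanishes identically on no member of $\mathcal C$ is nonzero in $K$. Also, $K$ is formally real. Fix a real closure of $K$ and adjoin $\ri$, obtaining an algebraic closure $\mathbb K$ with a conjugation. The four partial derivatives extend uniquely to $\mathbb K$. The metric, $\II$ and their derivatives are now tensors with components in $\mathbb K$. All local identities of submanifold geometry, and the linear algebra of \S\ref{frames}, apply to them.

Let $\mathsf d:\mathbb K\to\Omega=\Omega_{\mathbb K/\C}$ be the universal derivation, so that $\dim_{\mathbb K}\Omega=\operatorname{trdeg}_\R K$. The ring $D$ of differential operators over $\mathbb K$ acts on $\Omega$, with partial derivatives commuting with $\mathsf d$.

Split the $\Omega$-valued variation field $(0,\mathsf du)$ into a normal part $v$ and a tangential part $Y$. The components of $v$ generate $\Omega$ over $D$. Let $F_j\subset\Omega$ be the span of their derivatives of order at most $j$. For a tensor $S$, put $\dot S=\mathsf dS-\mathcal L_YS$. This is its first variation along $v$, and the usual formulas hold:
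\begin{equation}\label{var}
\dot g\in F_0,\qquad\dot\nabla\in F_1,\qquad\dot{\II}\equiv\nabla^2v\mod F_1.
\end{equation}
Any identity over $\mathbb K$ may be varied in this way.

The graded module $\gr\Omega$ is finitely generated over the ring $\gr D$ of polynomials in a covector $\xi$. Let $\Xi\subset\mathbb P^3(\mathbb K)$ be its support. Then $\Omega$ is finite-dimensional exactly when $\Xi$ is empty.

Varying $\tr A_\nu=\tr A_\nu^3=0$ shows that for $\xi\in\Xi$ there is a normal vector $n\ne0$ with
$$\<n,\nu\>\<\xi,\xi\>=\<n,\nu\>\<A_\nu\xi,A_\nu\xi\>=0\quad\text{for all }\nu.$$
These are polynomial identities in $\nu$, so the factor $\<n,\nu\>$ can be cancelled:
\begin{equation}\label{symb}
\<\xi,\xi\>=\<A_\nu\xi,A_\nu\xi\>=0\quad\text{for all }\nu.
\end{equation}

\begin{prop}\label{notA}
The class of austere graphs in $\R^{4+r}$ that are not of type A is finite-dimensional.
\end{prop}
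\begin{proof}
By elimination theory, the existence of a nonzero solution of \eqref{symb} is a Zariski closed condition on the 2-jet. By Lemma \ref{chars}, it holds identically on no member of the class. So it fails over $\mathbb K$, and $\Xi$ is empty.
\end{proof}

\subsection{Hypersurfaces}
We will use Gabber's theorem \cite{Ga}: if $D$ is a filtered ring whose graded ring is a commutative Noetherian $\mathbb Q$-algebra, and $\Omega$ is a $D$-module with a good filtration, then the radical of the annihilator of $\gr\Omega$ is closed under the Poisson bracket. The same then holds for each minimal prime over this radical.

\begin{prop}\label{hyper}
The class of austere graphs in $\R^5$ that are not real K\"ahler, and have four distinct principal curvatures at a generic point, is finite-dimensional.
\end{prop}
\begin{proof}
We work over $\mathbb K$ and suppose that $\Xi$ is not empty. The matrix $X$ of the shape operator $A$ has rank two. Let $I\in\Lambda^+$ and $J\in\Lambda^-$ be unit elements spanning its kernels. The product $|\nabla I|^2|\nabla J|^2$ is a rational function of the 3-jet which vanishes identically on no member of the class. So $\nabla I$ and $\nabla J$ are nonzero.

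By Lemma \ref{chars}, $\Xi$ lies in the union of four lines, consisting of the $(1,0)$-covectors of $\pm I$ and $\pm J$. Fix an irreducible component of $\Xi$. After renaming, it consists of $(1,0)$-covectors of $I$.

\smallskip
{\em Step 1: structure equations.} Let $e_1,e_2$ be a unitary frame of type $(1,0)$ for $I$. Put $s_{ij}=\II(e_i,e_j)$. Then $\det(s_{ij})\ne0$ and $\II(e_i,\bar e_j)=0$. Write
$$\nabla e_1=\ri\theta_1e_1+\sigma e_2+\alpha\bar e_2,\qquad\nabla e_2=-\bar\sigma e_1+\ri\theta_2e_2-\alpha\bar e_1,$$
and put $a_j=\alpha(e_j)$, $b_j=\bar\alpha(e_j)$. Since $\<(\nabla I)e_1,e_2\>=2\ri\alpha$, these functions and their conjugates are the components of $\nabla I$, up to constant factors. Differentiating $\II(e_i,\bar e_j)=0$ gives
\begin{equation}\label{mixed}
\begin{gathered}
C(\cdot,e_2,\bar e_2)=-C(\cdot,e_1,\bar e_1)=\bar s_{12}\alpha+s_{12}\bar\alpha,\\
C(\cdot,e_1,\bar e_2)=s_{11}\bar\alpha-\bar s_{22}\alpha,\qquad C(\cdot,e_2,\bar e_1)=\bar s_{11}\alpha-s_{22}\bar\alpha.
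\end{gathered}
\end{equation}
The symmetry $C(e_1,e_2,\bar e_j)=C(e_2,e_1,\bar e_j)$ yields
\begin{equation}\label{cod}
\begin{aligned}
a_1\bar s_{11}+a_2\bar s_{12}&=b_1s_{22}-b_2s_{12},\\
a_1\bar s_{12}+a_2\bar s_{22}&=b_2s_{11}-b_1s_{12}.
\end{aligned}
\end{equation}
These are also two components of the tensor identity \eqref{div}. They show that $(a_1,a_2)\ne0$, for otherwise $\nabla I=0$.

Modulo $\bar e_1,\bar e_2$ we have $[\bar e_1,\bar e_2]\equiv-\bar a_1e_1-\bar a_2e_2$. Choose $e_1$ along this vector, so that $a_2=0$ and $a_1\ne0$. Then \eqref{cod} gives
\begin{equation}\label{pos}
b_1\det(s_{ij})=a_1\big(|s_{11}|^2+|s_{12}|^2\big),\qquad\text{so }b_1\ne0.
\end{equation}

The ideal of our component contains the symbols of $\bar e_1$ and $\bar e_2$. By Gabber's theorem it contains the symbol of their commutator. So the component is the single point $\xi$ given by
$$\xi(\bar e_1)=\xi(\bar e_2)=\xi(e_1)=0,\qquad\xi(e_2)=1.$$
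This applies to every component, so $\Xi$ is finite.

Since $v$ has only one component, $\gr\Omega$ is a quotient ring of $\gr D$. Each element of $F_j$ therefore has a well-defined symbol of order $j$ at $\xi$.

The structure $I$ is algebraic over the 2-jet, so $\dot I\in F_2$. We claim that its symbol $B$ at $\xi$ vanishes. Indeed, $B$ is skew and anticommutes with $I$, so it lies in $\Lambda^+$ and is orthogonal to $I$. The symbol $\xi\otimes\xi$ of $\dot A$ anticommutes with $I$. Varying $AI+IA=0$ then shows that $B$ anticommutes with $A$. Hence $B$ is a multiple of $I$, and $B=0$.

\smallskip
{\em Step 2: the case $s_{12}=0$.} We can fix the phases of $e_1,e_2$ by making $s_{11},s_{22}$ real. The frame is then algebraic over the 2-jet, and its variation lies in $F_2$. By \eqref{cod}, $b_2=0$. So \eqref{mixed} gives $C(e_2,e_i,\bar e_j)=0$ and $C(\cdot,e_i,\bar e_i)=0$ for all $i,j$. Consequently
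\begin{align*}
(\nabla_{e_2}C)(e_1,e_2,\bar e_1)&=0,\\
(\nabla_{e_1}C)(e_2,e_2,\bar e_1)&=2a_1C(\bar e_1,e_2,\bar e_1)-b_1C(e_2,e_2,e_2).
\end{align*}
By the Ricci and Gauss equations, the difference of the left sides is a polynomial in the $s_{ij},\bar s_{ij}$. By \eqref{mixed}, $b_1C(e_2,e_2,e_2)$ is therefore a polynomial in the components of $\II$ and $\nabla I$.

Vary this identity and take symbols of order three at $\xi$. Since $B=0$, the components of $\nabla I$ contribute nothing. What remains is $b_1\xi(e_2)^3=0$, contradicting \eqref{pos}. From now on $s_{12}\ne0$.

\smallskip
{\em Step 3: localizing at $\xi$.} We need the term of $\dot I$ below its principal symbol. To define it we use an elementary form of algebraic microlocalization (cf.~\cite{E}). Choose $P\in D$, of order $m\ge1$, whose symbol $\pi$ equals 1 at $\xi$ and vanishes at the other points of $\Xi$. Put
$$G_j=\{\omega\in\Omega\mid P^N\omega\in F_{j+Nm}\text{ for all large }N\}\supset F_j.$$
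The {\em leading term} of $\omega\in G_j$ is $[P^N\omega]/\pi^N$, an element of degree $j$ in $\mathcal O=(\gr\Omega)[\pi^{-1}]$. It vanishes exactly when $\omega\in G_{j-1}$.

An operator $L$ of order $l$ maps $G_j$ to $G_{j+l}$, and multiplies leading terms by its symbol. To see this, write
$$P^NL\omega=\sum_{i=0}^N\binom Ni(\operatorname{ad}P)^i(L)\,P^{N-i}\omega.$$
The operator $(\operatorname{ad}P)^i(L)$ has order at most $l+i(m-1)$. So for large $N$, all terms with $i\ge1$ lie in $F_{j+l+Nm-1}$.

Let $z,w$ be a unitary $(1,0)$-frame diagonalizing $(s_{ij})$. As the principal curvatures are distinct, the two quadrics \eqref{symb} span the same space as $\xi(z)\xi(\bar z)$ and $\xi(w)\xi(\bar w)$. These products thus vanish in $\gr\Omega$. Since $s_{12}\ne0$, neither $z$ nor $w$ is parallel to $e_1$. Their symbols are nonzero at $\xi$, and so are units in $\mathcal O$.

Hence the symbols of $\bar e_1,\bar e_2$ vanish in $\mathcal O$, and these vector fields preserve each $G_j$. So does their commutator, and therefore so does $e_1$. Applying this to $v\in G_0$ shows that the symbol of $e_1$ vanishes in $\mathcal O$. Thus $\mathcal O$ is the ring of Laurent polynomials in the symbol of $e_2$, and a leading term is determined by its value at $\xi$. In particular, $B=0$ implies
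\begin{equation}\label{Idot}
\dot I\in G_1.
\end{equation}
The commutators $[\bar e_1,e_1]$ and $[\bar e_2,e_1]$ also preserve $G_0$, so their $e_2$-components vanish. This says that
\begin{equation}\label{frob}
\sigma(\bar e_1)=b_1,\qquad\sigma(\bar e_2)=0.
\end{equation}

\smallskip
{\em Step 4: the case $s_{12}\ne0$.} First, $s_{11}\ne0$. For if $s_{11}=0$, then \eqref{frob} gives $C(\bar e_1,e_1,e_1)=-2b_1s_{12}\ne0$. But \eqref{mixed} and \eqref{cod} give $C(e_1,e_1,\bar e_1)=-b_2s_{11}=0$.

Let $H$ be the leading term of $\dot I\in G_1$. Since $\dot g\in G_0$, it is skew and anticommutes with $I$. By \eqref{var} and \eqref{Idot}, the variations of $\II$ and $\nabla I$ lie in $G_2$, with leading terms $\xi\otimes\xi$ and $\xi\otimes H$.

The only nonzero component of $\xi\otimes\xi$ is the one corresponding to $s_{22}$, which equals 1. The only components of $\xi\otimes H$ that can be nonzero correspond to $a_2$ and $b_2$; call them $c$ and $c'$. Now vary \eqref{div}, which is bilinear in $\II$ and $\nabla I$. In the components \eqref{cod}, the leading terms give
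$$c\bar s_{12}=b_1-c's_{12},\qquad c\bar s_{22}=c's_{11}.$$
Since $b_1$ and $s_{11}$ are nonzero, $c\ne0$.

On the other hand, differentiating $a_2=0$ and using the conjugate of \eqref{frob}, we obtain
$$\<(\nabla^2_{e_2,e_2}I)e_1,e_2\>=2\ri\,a_1\,\bar\sigma(e_2)=0.$$
This identity involves only the lines spanned by $e_1$ and $e_2$. They are algebraic functions of $g$, $I$ and $\nabla I$, so their variations lie in $G_2$. The variation of $\nabla^2I$ lies in $G_3$, with leading term $\xi\otimes\xi\otimes H$. So the leading term of the varied identity is
$$0=\<He_1,e_2\>=2\ri c.$$
This contradiction shows that $\Xi$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainF}]
Let $M$ be exceptional. If it is of type A, then by Proposition \ref{propA} it is congruent to a hypersurface in a fixed $\R^5$, which is locally a graph of the kind treated in Proposition \ref{hyper}. Otherwise an open subset of $M$ is of type B or C. For these types the effective codimension equals $\delta$ \cite[Prop.~3]{II1}, and $\delta\le5$. In both cases $M$ lies in an affine subspace of dimension at most 9.

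Near each of its points, a 4-fold in $\R^5$ or $\R^9$ is a graph over one of finitely many coordinate 4-planes. Propositions \ref{notA} and \ref{hyper} therefore bound the dimension of the $k$-jets, independently of $k$. Moving the hypersurfaces by the rigid motions of $\R^9$ increases this bound by at most 45.
\end{proof}

\end{document}
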